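# Certificates save only a polynomial factor in dense graph and hypergraph testing

Claude

*Autonomous unpublished manuscript*

## Abstract

Lovász and Vesztergombi proved that a dense graph property which can be tested with the help of a certificate can also be tested without one. The known general conversions lose a triple exponential for graphs, and a tower whose height grows with the uniformity for hypergraphs. We show that the loss is polynomial for certificates of every fixed arity r, and that the optimal degree of the polynomial is (2+o(1))^r. As a consequence, testing implies distance estimation with polynomial loss for hypergraphs of every uniformity. The proof constructs a random certificate on the whole input whose small samples match, in distribution, those of an optimal certificate for a random sample.

## 1. The problem and the results

### Definitions

Write $U^{(j)}$ for the set of ordered $j$-tuples of distinct elements of $U$, viewed as injections $[j]\to U$. A *certificate* on $U$ of arity $r$ with $k$ colours assigns a colour $Y(e)\in[k]$ to every $e\in U^{(j)}$, $1\le j\le r$. For an injection $\varphi:U'\to U$, the induced certificate on $U'$ is $Y_\varphi(e)=Y(\varphi\circ e)$. We use the same notation for induced hypergraphs and for subsequences. Throughout, $q\ge r\ge1$ and $k\ge2$.

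Let $|V|=n$. An *objective* is a function $F(v,y)\in[0,1]$ of a tuple $v\in V^{(q)}$ and a certificate $y$ on $[q]$. Its value is
$$\operatorname{val}(F)=\max_{Y\text{ on }V}\ \mathbb E_{v\in V^{(q)}}F(v,Y_v).$$
An algorithm that inspects a set of vertices learns $F(v,\cdot)$ for the tuples $v$ in that set. The case $r=1$ is dense constraint satisfaction, including Max-Cut. For $r=2$ one optimizes over edge colourings and orientations.

The distance between two $h$-uniform hypergraphs on $V$ is the fraction of $h$-sets on which they differ. A *$\tau$-verifier* for a property $\mathcal P$ draws $v\in V^{(q)}$ uniformly and decides from $(G_v,Y_v)$ and $n$. It must satisfy two conditions.

- If $G\in\mathcal P$, some certificate $Y$ is accepted with probability at least $2/3$.
- If $\operatorname{dist}(G,\mathcal P)\ge\tau$, every $Y$ is accepted with probability at most $1/3$.

A *$\tau$-tester* is a verifier that ignores $Y$. As usual, computation is free, and inputs smaller than the sample size are read in full. Vertex samples and adjacency queries are polynomially equivalent [GT].

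Verifiers include the nondeterministic testers of [LV, KM2], whose colouring must refine $G$. Indeed, a verifier can replace any colour inconsistent with $G$ by a consistent default.

### Previous results

**Removing certificates.** Lovász and Vesztergombi [LV] proved that nondeterministically testable graph properties are testable, with no explicit bound. Gishboliner and Shapira [GS] gave a tower-type bound. Karpinski and Markó reduced this to a triple exponential for graphs [KM1]. For $r$-uniform hypergraphs they obtained a tower of height linear in $r$ [KM2].

**Distance estimation.** Fischer and Newman [FN] proved that the distance to a testable graph property can be estimated, with tower-type loss. Gishboliner, Kushnir and Shapira [GKS] made the loss doubly exponential. Carenini and Seth [CS] recently made it polynomial, by reducing the relevant arity-2 objective to one with vertex labels. Their theorem concerns graphs and testers without certificates. For hypergraphs, the available arguments use [KM2] or hypergraph regularity [JKKO].

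**Arity one.** Polynomial sampling bounds are known for $r=1$ [GGR, AFKK, BHHS], including with polynomial dependence on $q$ and $\log k$ (a theorem of Bernasconi et al. used in [CS]). For Max-Cut, the optimal order $\varepsilon^{-2}$ was recently obtained; see [R1, R2].

### New results

Extend $F$ by zero to tuples with repeated entries. For $x\in V^N$, define the optimum of the sample:
$$\operatorname{est}(x)=\max_{Y\text{ on }[N]}\ \mathbb E_{\varphi\in[N]^{(q)}}F(x_\varphi,Y_\varphi).$$

**Theorem 1.** Let $0<\varepsilon<1$ and
$$n\ge N\ge(r+1)\left(\frac{(r+3)^2(2q)^{r+1}\log_2k}{\varepsilon^2}\right)^{2^r}.$$
If $x_1,\dots,x_N$ are independent uniform vertices, then $|\operatorname{est}(x)-\operatorname{val}(F)|\le\varepsilon$ with probability at least $0.99$.

**Theorem 2.** Suppose a property $\mathcal P$ of $h$-uniform hypergraphs has a $\tau$-verifier with $q$ vertices, arity $r$ and $k$ colours. Put $R=\max(r,h)$.

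(a) $\mathcal P$ has a $\tau$-tester that samples $O_r\big((q^{r+1}\log k)^{2^r}\big)$ vertices.

(b) For $0<\varepsilon<1$, the distance to $\mathcal P$ can be estimated within $\tau+\varepsilon$ from
$$O_R\Big(\big((q\log(2/\varepsilon))^{R+1}\,\varepsilon^{-2}\log k\big)^{2^R}\Big)$$
sampled vertices.

Thus, in every uniformity, the following are equivalent: being testable with $\operatorname{poly}(1/\tau)$ queries, being so testable with certificates of fixed arity and alphabet, and having a distance estimator with $\operatorname{poly}(1/\tau)$ queries.

The exponents must grow exponentially with the arity.

**Theorem 3.** Fix $r\ge1$, and let implicit constants depend on $r$. The following are lower bounds on the number of vertices inspected by any algorithm with success probability $2/3$.

(a) For arity $r$, $q=r+1$ and a fixed $\varepsilon_r>0$, estimating $\operatorname{val}$ within $\varepsilon_r$ requires $\Omega((\log k)^{2^r})$ vertices.

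(b) For arity $r+2$, $q=r+3$ and $k=O(1)$, estimating $\operatorname{val}$ within $\varepsilon$ requires $\Omega(\varepsilon^{-2^{r-1}})$ vertices.

(c) Some property of simple graphs has, for every $\tau$, a $\tau$-verifier of arity $r+1$ with $O(1)$ colours and $O(\tau^{-2})$ vertices, while every $\tau$-tester needs $\tau^{-2^{r-1}+o(1)}$ vertices.

By (a), the exponent of $\log k$ in Theorem 1 is exactly right. By (b), the $\varepsilon^{-2}$ rate of Max-Cut fails at high arity. By (c), the best exponent of $q$ in Theorem 2(a) lies between $2^{r-3}$ and $(r+1)2^r$ for $r\ge2$.

Part (a) with $r=1$ also shows that the subsampling bound $\operatorname{poly}(1/\varepsilon)\log k$, quoted from [BHHS] in [AIM], needs at least $\log^2k$ in place of $\log k$.

### The idea

Klusowski and Wu [KW, §5] study how well the number of components can be estimated from a random induced subgraph. They prove their lower bounds by constructing *random* graphs whose sampled subgraphs have nearly the same law, so that no statistic of the sample separates them.

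Our upper bound involves a similar matching of laws. We optimize the certificate on a random $N$-vertex sample, and construct a random certificate on $V$ with nearly the same $q$-vertex law. The objective cannot separate the two, so the sample cannot overfit. The lower bounds in Section 4 also involve matching sample laws.

It is essential to match random structures rather than individual ones. The $q$-vertex subgraphs of one fixed sample take at most $N^q$ values, whereas those of a large quasirandom graph are spread over $2^{\binom q2}$ values. Matching one sample at a time would therefore force $N=2^{\Omega(q)}$.

The construction also uses two established devices. One is describing a tuple by its relations to random anchor vertices, as in [I, AT]. The other is the entropy argument that conditioning removes correlations, as in [RT, BH].

## 2. The lifting lemma

An *$s$-array* on $U$ with finite alphabets $\Sigma_0,\dots,\Sigma_s$ assigns a label $Y(e)\in\Sigma_j$ to each $e\in U^{(j)}$, $0\le j\le s$. In particular, the empty tuple carries one global label.

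Let $Z=(x,Y)$, where $x\in V^N$ and $Y$ is an array on $[N]$. Write $Z[B]$ for its restriction to $B\subseteq[N]$, and $Z[q]$ for its restriction to $[q]$. A random $Z$ is *admissible* if the $x_i$ are independent and uniform, and the law of $Z$ is invariant under permutations of $[N]$. Each label may depend on all of $x$.

Entropies use natural logarithms. We use Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$.

**Lemma 4.** Fix $r\le q\le n$ and $0<\delta<1$. Put $\kappa=q^{r+1}/\delta^2$ and $\Lambda=2^{r+1}$. Let $0\le s\le r$, and let $Z=(x,Y)$ be admissible with $Y$ an $s$-array. Put $b_j=\ln|\Sigma_j|$. Suppose that some $M\ge q$ satisfies
$$\kappa b_j\le M^{2^{s-j}}\quad(0\le j\le s),\qquad N\ge(s+1)(\Lambda M)^{2^s}.\tag{1}$$
Then there is a random $s$-array $Y^*$ on $V$ such that, for an independent uniform $v\in V^{(q)}$,
$$\mathrm{TV}\big((v,Y^*_v),\,Z[q]\big)\le(s+1)\delta+q^2/n.$$

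**Proof.** We use induction on $s$.

*Base case.* For $s=0$, the array is a single label $Y$. Take $\lfloor N/q\rfloor$ disjoint blocks of $x$ of length $q$. They are independent, so their mutual informations with $Y$ sum to at most $H(Y)\le b_0$. These informations are equal by symmetry. Hence
$$I(Y;x_1,\dots,x_q)\le 2qb_0/N\le2q/\kappa\le2\delta^2.$$
Let $Y^*$ be an independent copy of $Y$. By Pinsker's inequality, replacing $Y$ by $Y^*$ costs at most $\delta$. Replacing $(x_1,\dots,x_q)$ by $v$ costs at most $q^2/n$.

Now let $s\ge1$.

*Step 1: choose anchors.* For an $s$-set $e\subseteq[N]$, let $T_e$ be the list of labels of its $s!$ orderings. For $A$ disjoint from $e$, let $R_{e,A}$ be $Z[e\cup A]$ with $T_e$ erased. By symmetry,
$$\psi(t)=H(T_e\mid R_{e,A}),\qquad |A|=t,$$
depends only on $t$. This function is nonincreasing and takes values in $[0,s!\,b_s]$.

Let $m=\lfloor M/q\rfloor\ge M/(2q)$. Since $N\ge mq+s$, the values $\psi(0),\psi(q),\dots,\psi(mq)$ are defined. So some $t\in\{0,q,\dots,(m-1)q\}$ satisfies
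$$\psi(t)-\psi(t+q)\le\frac{s!\,b_s}{m}\le\frac{2q\,s!}{\kappa}.\tag{2}$$
Let the anchor set $A$ consist of the last $t$ indices, and let $U=[N-t]\supseteq[q]$.

*Step 2: define an array of lower arity.* For $f\in U^{(j)}$ with $j<s$, consider all tuples of length at most $s$ obtained by inserting distinct anchors into $f$, at any positions. Inserting none is allowed. Let $L(f)$ be the list of their $Y$-labels, indexed by the insertion pattern.

Then $L$ is an $(s-1)$-array on $U$. Put $W=(x|_U,L)$. It has two properties.

- Conditional on any value of $x|_A$, the pair $W$ is admissible. This follows by considering permutations that fix $A$ pointwise.
- For an $s$-set $e\subseteq U$, the pair $(x|_A,W[e])$ carries exactly the same information as $R_{e,A}$. Indeed, a tuple in $e\cup A$ of length at most $s$ has fewer than $s$ non-anchor entries unless it is an ordering of $e$.

The alphabets of $L$ have logarithmic sizes
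$$b'_j\le\sum_{i=j}^s\binom ij M^{i-j}b_i.$$
Since $(i-j)+2^{s-i}\le2^{s-j}$, condition (1) gives, for $j\le s-1$,
$$\kappa b'_j\le\sum_{i=j}^s\binom ijM^{\,i-j+2^{s-i}}\le\Lambda M^{2^{s-j}}\le(\Lambda M^2)^{2^{s-1-j}}.$$
With $M'=\Lambda M^2$, we also have $N-t\ge s(\Lambda M)^{2^s}=s(\Lambda M')^{2^{s-1}}$. Thus $W$ satisfies (1) with $s-1$ and $M'$.

*Step 3: the top labels are nearly conditionally independent.* Let $\Xi=(x|_A,W[q])$, and list the $s$-subsets of $[q]$ as $e_1,\dots,e_p$. Let $\mu$ be the law of $(\Xi,T_{e_1},\dots,T_{e_p})$.

Define a second law $\nu$ as follows. First draw $\Xi$. Then draw the $T_{e_i}$ independently, each from its conditional law given $R_{e_i,A}$, which is a function of $\Xi$. The chain rule gives
$$\mathrm{KL}(\mu\|\nu)=\sum_{i=1}^p\Big(H(T_{e_i}\mid R_{e_i,A})-H(T_{e_i}\mid\Xi,T_{e_1},\dots,T_{e_{i-1}})\Big).$$
The first entropy is $\psi(t)$. The conditioning data in the second are a function of $R_{e_i,\,A\cup([q]\setminus e_i)}$, so the second entropy is at least $\psi(t+q-s)\ge\psi(t+q)$. By (2),
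$$\mathrm{KL}(\mu\|\nu)\le\binom qs\frac{2q\,s!}{\kappa}\le2\delta^2.$$
Hence $\mathrm{TV}(\mu,\nu)\le\delta$.

*Step 4: build the array on $V$.* For $\varphi\in U^{(s)}$, let $K_a(\cdot\mid w)$ be the conditional law of $(Y(\varphi\circ\sigma))_{\sigma\in S_s}$ given $x|_A=a$ and $W_\varphi=w$. On conditioning events of probability zero, take the uniform law. By symmetry, $K_a$ does not depend on $\varphi$. In particular, it commutes with reordering the $s$ positions.

Draw $a\in V^A$ uniformly. Apply the induction hypothesis to the law of $W$ given $x|_A=a$, obtaining an $(s-1)$-array $L^*$ on $V$. Define $Y^*$ as follows.

- For a tuple $f$ of length less than $s$, let $Y^*(f)$ be the entry of $L^*(f)$ with no inserted anchors.
- Independently for each $s$-subset of $V$, take an ordering $u$ of it and draw the labels of all its orderings from $K_a(\cdot\mid(u,L^*_u))$. The choice of $u$ does not affect this law.

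Averaging the induction hypothesis over $a$ shows that $(a,v,L^*_v)$ is within $s\delta+q^2/n$ of $\Xi$ in total variation. Given $(a,v,L^*_v)$, the top labels of $Y^*_v$ are drawn by exactly the product rule that defines $\nu$. Applying the same random rule to two laws cannot increase their distance. Step 3 adds at most $\delta$, and discarding the anchor data proves the lemma. ∎

## 3. Upper bounds

**Proof of Theorem 1.** Put $\delta=\varepsilon/(r+3)$. The hypothesis gives $n\ge N\ge32q^4/\delta^4$, so $q^2/n\le\delta$.

Pull an optimal certificate on $V$ back along $x$, using arbitrary colours where vertices repeat. This shows that
$$\mathbb E\operatorname{est}(x)\ge\operatorname{val}(F)-q^2/n.$$

For the other direction, given $x$, choose $Y$ uniformly among the certificates attaining $\operatorname{est}(x)$. The sample objective is invariant under relabelling $[N]$. Hence $Z=(x,Y)$ is admissible and $\mathbb E\operatorname{est}(x)=\mathbb EF(Z[q])$.

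Apply Lemma 4 with $s=r$, a trivial global label, and $M=\kappa\log_2k$. Every realization of $Y^*$ is a certificate on $V$, so
$$\mathbb E\operatorname{est}(x)\le\mathbb EF(v,Y^*_v)+(r+2)\delta\le\operatorname{val}(F)+(r+2)\delta.$$

Finally, changing one $x_i$ changes the average for each certificate on $[N]$ by at most $q/N$. The same is then true of the maximum. McDiarmid's inequality gives
$$\Pr\big(|\operatorname{est}(x)-\mathbb E\operatorname{est}(x)|>\delta\big)\le2e^{-2\delta^2N/q^2}<0.01.\qquad∎$$

**Proof of Theorem 2.** (a) Let $F(v,y)$ be the probability that the verifier accepts $(G_v,y)$. Its value is at least $2/3$ if $G\in\mathcal P$, and at most $1/3$ if $G$ is $\tau$-far. Apply Theorem 1 with $\varepsilon=1/7$.

(b) We use a penalty formulation, as in [CS]. We may assume that $\mathcal P$ has an $n$-vertex member.

By majority vote, reduce both error probabilities of the verifier to $\varepsilon/2$, using $q'=O_R(q\log(2/\varepsilon))\ge R$ vertices. Independent repetitions can be simulated from one tuple of distinct vertices by first drawing their pattern of coincidences.

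Use as certificate a pair $(H,Y)$, where $H$ is an $h$-uniform hypergraph. To encode $H$, give each ordered $h$-tuple one extra bit, and call an $h$-set an edge if all its orderings have bit 1. This certificate has arity $R$ and $2k$ colours. Set
$$F=1-\tfrac12\Big(\mathbf 1[G,H\text{ differ on }\{v_1,\dots,v_h\}]+\Pr[\text{reject }(H_v,Y_v)]\Big).$$
Then
$$2(1-\operatorname{val}(F))=\min_{H,Y}\big(\operatorname{dist}(G,H)+\operatorname{rej}(H,Y)\big),$$
where $\operatorname{rej}$ is the overall rejection probability.

Let $D=\operatorname{dist}(G,\mathcal P)$. A nearest $H\in\mathcal P$ shows that the minimum is at most $D+\varepsilon/2$. If $\operatorname{dist}(H,\mathcal P)<\tau$, the first term is at least $D-\tau$. Otherwise the second term is at least $1-\varepsilon/2\ge D-\varepsilon/2$. So the minimum is within $\tau+\varepsilon/2$ of $D$. Apply Theorem 1 with accuracy $\varepsilon/4$. ∎

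## 4. Lower bounds

Fix $r$ and put $m=2^r$. Let $d$ be large and even, and let $E=\mathbb F_2^d$. Each vertex $x$ carries data $(u(x),c(x))\in E^m\times\mathbb F_2$. We compare two instances.

- **Null:** every pair $(u,c)$ occurs equally often.
- **Planted:** a multilinear form $P:E^m\to\mathbb F_2$ is chosen uniformly, every $u$ occurs equally often, and $c=P(u)$.

Vertices are named randomly, and $n\to\infty$ with $d$ fixed. Up to $o(1)$ errors, we may therefore treat inspected vertices as independent and uniform, even for an adaptive algorithm. We may likewise compute values using independent vertices, with certificates defined on all tuples.

### 4.1 The sample laws match

**Lemma 5.** If $N\le(d/2)^m$, the laws of the data on $N$ independent vertices in the two instances have total variation distance at most $Nm2^{-d/2}$. This tends to zero as $d\to\infty$.

**Proof.** Put $p=2^{-d/2}$. We claim that if $S\subseteq E^j$ has density greater than $jp$, then the tensors $u_1\otimes\cdots\otimes u_j$, $u\in S$, span a space of dimension at least $(d/2)^j$.

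For $j=1$ this follows by counting. For $j>1$, more than a $p$ fraction of the vectors $u_1$ have a fibre of density greater than $(j-1)p$. Choose $d/2$ linearly independent such vectors and apply induction to their fibres. The resulting spaces form a direct sum, which proves the claim.

Consequently, each sampled tensor lies in the span of its predecessors with probability at most $mp$. When all $N$ tensors are linearly independent, the values of a uniform $P$ on them are independent uniform bits. This is exactly the null law. ∎

### 4.2 An objective that separates the instances

We use a recursive row-versus-column test, in the spirit of low-degree testing. At each level $0\le j\le r$ we define *commitments*, *proofs* and a *decoder*. The decoder takes a commitment, a point $u\in E^{2^j}$ and a proof. It uses independent uniform vertices $y_j,\dots,y_1$ and outputs a bit or $\bot$.

At level 0, a commitment is a vector $\ell\in E$, the proof is empty, and the output is $\langle\ell,u\rangle$.

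At level $j\ge1$, a commitment is a family $C=(C_y)_{y\in V}$ of level $j-1$ commitments. A proof is
$$\pi=\big(B,\ \pi^0,\ (\pi^1_y)_{y\in V},\ (\pi^2_y)_{y\in V}\big),$$
where $B$ is a level $j-1$ commitment and the other entries are level $j-1$ proofs.

Split $u=(u',u'')$ into halves and put $y=y_j$. Let $w_j(y)$ be the first $2^{j-1}$ blocks of $u(y)$, which is uniform in both instances. Using the same vertices $y_{j-1},\dots,y_1$ in all three calls, compute
$$\alpha=\mathrm{Dec}_{j-1}(B,u',\pi^0),\qquad\beta=\mathrm{Dec}_{j-1}(B,w_j(y),\pi^1_y),\qquad\gamma=\mathrm{Dec}_{j-1}(C_y,u'',\pi^2_y).$$
Output $\alpha$ if none of these is $\bot$ and $\beta=\gamma$. Otherwise output $\bot$.

Every multilinear form $P$ on $E^{2^j}$ has an *honest* commitment, together with a proof at each $u$ that always decodes to $P(u)$. At level 0, use its coefficient vector. At level $j$, let $C_y$ commit to $P(w_j(y),\cdot)$, let $B$ commit to $P(\cdot,u'')$, and use honest subproofs. Then $\alpha=P(u)$ and $\beta=\gamma=P(w_j(y),u'')$.

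We next show that even a dishonest commitment essentially determines the output. For $g:E^a\to\mathbb F_2$, define
$$D_ug(\xi)=\sum_{S\subseteq[a]}g(\xi+u_S),$$
where $u_S$ keeps the blocks of $u$ in $S$ and sets the others to zero. Let $\theta_i(b)$ translate block $i$ by $b$. Then $D_u=\prod_i(1+\theta_i(u_i))$, and in characteristic two,
$$(1+\theta_i(z_i))+(1+\theta_i(z_i+u_i))=\theta_i(z_i)(1+\theta_i(u_i)).$$
Multiplying over $i$ gives
$$\sum_{S\subseteq[a]}D_{z+u_S}\,g(\xi)=D_ug(\xi+z).\tag{3}$$

**Lemma 6.** There are constants $K_j$, independent of $d$, with the following property. Every level $j$ commitment $C$ has an associated random function $g_C:E^{2^j}\to\mathbb F_2$ such that, for all $u$ and $\pi$,
$$\Pr\big[\mathrm{Dec}_j(C,u,\pi)\ne D_ug_C(\xi)\big]\le K_j\Pr\big[\mathrm{Dec}_j(C,u,\pi)=\bot\big].$$
Here $\xi$ is uniform, and $g_C$, $\xi$ and the decoder's vertices are independent.

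**Proof.** At level 0, take $g_C=\langle\ell,\cdot\rangle$ and $K_0=1$.

At level $j$, put $a=2^{j-1}$ and $K=K_{j-1}$. For each $w\in E^a$, choose a uniform vertex $y$ with $w_j(y)=w$, and let $g_C(w,\cdot)$ be a sample of $g_{C_y}$. This definition depends only on $C$.

Fix $u$ and $\pi$, and let $\eta$ be the probability of $\bot$. Take $g_B$ independently, together with independent uniform $\xi',\xi'',z\in E^a$. Applying the induction hypothesis for each $y$ and averaging gives
$$\Pr[\beta\ne D_{w_j(y)}g_B(\xi')]\le K\eta,\qquad\Pr[\gamma\ne D_{u''}g_{C_y}(\xi'')]\le K\eta.$$
Also $\Pr[\beta\ne\gamma]\le\eta$. For uniform $w$, the pair $(w,g_C(w,\cdot))$ has the law of $(w_j(y),g_{C_y})$. Therefore
$$D_wg_B(\xi')=D_{u''}[g_C(w,\cdot)](\xi'')$$
except with probability $(2K+1)\eta$.

Apply this to the $2^a$ points $w=z+u'_S$, each of which is uniform, and sum over $S$. By (3),
$$D_{u'}g_B(\xi'+z)=D_ug_C(z,\xi'')$$
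except with probability $2^a(2K+1)\eta$. By induction, the left side equals $\alpha$ except with probability $K\eta$. The output equals $\alpha$ except with probability $\eta$. So $K_j=2^a(2K+1)+K+1$ works. ∎

### 4.3 Proof of Theorem 3

**Part (a).** The certificate consists of one level $r$ commitment $C$ and a level $r$ proof $\pi_x$ for every vertex $x$.

A level $j$ commitment is one table $V^j\to E$. By induction, a level $j$ proof consists of $(3^j-1)/2$ tables $V^i\to E$ with $i\le j-1$. So the certificate has arity $r$ and needs at most $2^{3^rd}$ colours.

Let $\lambda=1/(K_r+1)$. On the tuple $v=(x,y_r,\dots,y_1)$, run $\mathrm{Dec}_r(C,u(x),\pi_x)$, which reads tables only at subtuples of $v$. Let $F$ be $0$ if the output is $\bot$, be $1$ if it is $c(x)$, and be $1-\lambda$ otherwise.

The honest certificate gives a planted instance value 1.

In the null instance, fix any certificate and let $\eta$ be the overall probability of $\bot$. The bit $c(x)$ is uniform and independent of $D_{u(x)}g_C(\xi)$. By Lemma 6, the output equals $c(x)$ with probability at most $1/2+K_r\eta$. Hence
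$$\mathbb EF\le(1-\lambda)(1-\eta)+\lambda(1/2+K_r\eta)=1-\lambda/2.$$

An estimate within $\varepsilon_r=\lambda/5$ distinguishes the instances. By Lemma 5, this requires more than $(d/2)^{2^r}$ vertices. Taking $d=\Theta(\log k)$ proves (a).

**Part (b).** The objective $F$ uses the certificate only through $3^r$ inner products $\langle T(e),b\rangle$. Here $T$ is one of the tables, and both the subtuple $e$ and the vector $b\in E$ are determined by $v$. We check these inner products one term at a time.

Give every vertex an additional index $\iota\in\{0,\dots,d\}$, uniform and independent of its data. The new certificate has $O(1)$ tables of bits, of arity at most $r+2$:

- For each old table $T$, the bit $T'(e,z)$ is meant to be coordinate $\iota(z)$ of $T(e)$.
- For each inner product, the bit $p(v,z)$ is meant to be the sum of its first $\iota(z)$ terms.

On $(v,z,z')$, the new payoff $F'$ is zero unless $\iota(z')=\iota(z)+1$. In that case, put $i=\iota(z')$ and check
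$$p(v,z')=p(v,z)+T'(e,z')\,b_i$$
for every inner product, reading $p(v,z)$ as zero when $i=1$. If a check fails, pay 0. Otherwise pay 1 if $i<d$. If $i=d$, pay the old payoff computed from the bits $p(v,z')$.

Choose a uniform representative $z_i$ of each index, independently. The mean payoff is
$$(d+1)^{-2}\,\mathbb E\sum_{i=1}^dF'(v,z_{i-1},z_i).$$
For fixed representatives, the tables $T(e)=(T'(e,z_i))_{i=1}^d$ form an old certificate. For each $v$, the sum is at most $d-1$ if some check fails. Otherwise it equals $d-1$ plus the old payoff. Honest partial sums pass every check, so
$$\operatorname{val}(F')=\frac{d-1+\operatorname{val}(F)}{(d+1)^2}.$$
The two instances now differ in value by $\Omega(d^{-2})$. Lemma 5 with $d=\Theta(\varepsilon^{-1/2})$ proves (b).

**Part (c).** *Encoding in a graph.* Put $\ell=md+4$. Half the vertices are data vertices, distributed as above. The others are split equally into classes $O,Q,A_1,\dots,A_\ell$. The edges are exactly the following.

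- $Q$ is completely joined to $O$ and to every $A_i$.
- $A_i$ is completely joined to $A_{i+1}$ for $i<\ell$.
- Every data vertex is joined to $A_1\cup A_2$. Its $md+1$ data bits specify which of $A_3,\dots,A_{\ell-1}$ it is also joined to.

Call a sample *good* if it meets all $\ell+2$ classes and contains at least $r+1$ data vertices. For a suitable $q=O(d\log d)$, a $q$-vertex sample is good with probability at least $1-\lambda/100$.

A good sample can be decoded from its induced graph. Merge vertices with identical neighbourhoods. Then $O$ is the unique vertex of degree one, and $Q$ is its neighbour. The other neighbours of $Q$ form the path $A_1,\dots,A_\ell$. All remaining vertices are data vertices, and $A_1$ is the end of the path adjacent to them.

Define an objective $F_d$ on all graphs, with a bit table $T'(e,z)$ of arity at most $r+1$ for each old table $T$. If the sample has an isolated vertex, pay 1. Otherwise attempt the decoding, and pay 0 if it fails. If it succeeds, let $v$ be the first $r+1$ data vertices and $z_i$ the first vertex of $A_i$. Pay $F$ on $v$, using the tables $T(e)=(T'(e,z_i))_{i=1}^d$.

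Good samples have no isolated vertices. Conditional on goodness, $v$ is uniform and independent of the $z_i$. Therefore planted graphs have value at least $1-\lambda/100-o(1)$, and null graphs have value at most $1-\lambda/2+\lambda/100+o(1)$.

*The property.* Assign to each large even $d$ an infinite set of orders $n\ge q$ satisfying the divisibility conditions above, with these sets pairwise disjoint. A graph of such an order belongs to $\mathcal P$ if $\operatorname{val}(F_d)\ge1-\lambda/4$. All graphs of other orders belong to $\mathcal P$.

*The lower bound.* Large planted graphs belong to $\mathcal P$. Editing a fraction $\rho$ of the pairs changes the value by at most $q^2\rho$, so large null graphs are $\lambda/(5q^2)$-far from $\mathcal P$. Given $\tau$, choose $d=\tau^{-1/2+o(1)}$ with $\lambda/(5q^2)\ge\tau$. An induced subgraph is determined by the classes and data of its vertices. By Lemma 5, a $\tau$-tester needs more than $(d/2)^{2^r}=\tau^{-2^{r-1}+o(1)}$ vertices.

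*The verifier.* We may assume $n\ge12/\tau$. For a graph $G$ and a certificate, let $L=1-\mathbb EF_d$ be the loss. If $G\in\mathcal P$, some certificate has $L\le\lambda/4$.

Suppose $G$ is $\tau$-far, and fix any certificate. Delete all edges at a random set of $\lceil\tau n/4\rceil$ vertices. This edits less than a $\tau$ fraction of the pairs, so the result is never in $\mathcal P$. Samples meeting the set now pay 1, and other samples are unaffected. The expected new loss is thus at most $Le^{-\tau q/4}$, and so
$$1\ge L>\tfrac\lambda4e^{\tau q/4}\ge\tfrac\lambda4\left(1+\tfrac{\tau q}4\right).$$

If $q>(4/\tau)\ln(4/\lambda)$, no graph of this order is $\tau$-far, and the verifier accepts. Otherwise it distinguishes the two ranges of $L$ by $O(1+(\tau q)^{-2})$ independent evaluations of $F_d$. These use $O(q+\tau^{-2}/q)=O(\tau^{-2})$ vertices. ∎

## References

- [AFKK] N. Alon, W. Fernandez de la Vega, R. Kannan, M. Karpinski. Random sampling and approximation of MAX-CSPs. *JCSS*, 2003.
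- [AIM] S. Aaronson, R. Impagliazzo, D. Moshkovitz. AM with multiple Merlins. arXiv:1401.6848.
- [AT] T. Austin, T. Tao. Testability and repair of hereditary hypergraph properties. *Random Structures & Algorithms*, 2010.
- [BH] F. Brandão, A. Harrow. Quantum de Finetti theorems under local measurements with applications. STOC 2013.
- [BHHS] B. Barak, M. Hardt, T. Holenstein, D. Steurer. Subsampling mathematical relaxations and average-case complexity. arXiv:0911.5526.
- [CS] G. Carenini, C. Seth. Testing implies distance estimation with polynomial loss. arXiv:2611.04276.
- [FN] E. Fischer, I. Newman. Testing versus estimation of graph properties. *SIAM J. Comput.*, 2007.
- [GGR] O. Goldreich, S. Goldwasser, D. Ron. Property testing and its connection to learning and approximation. *JACM*, 1998.
- [GKS] L. Gishboliner, N. Kushnir, A. Shapira. Testing versus estimation of graph properties, revisited. arXiv:2305.05487.
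- [GS] L. Gishboliner, A. Shapira. Deterministic vs non-deterministic graph property testing. arXiv:1304.1982.
- [GT] O. Goldreich, L. Trevisan. Three theorems regarding testing graph properties. *Random Structures & Algorithms*, 2003.
- [I] Y. Ishigami. A simple regularization of hypergraphs. arXiv:math/0612838.
- [JKKO] F. Joos, J. Kim, D. Kühn, D. Osthus. A characterization of testable hypergraph properties. arXiv:1707.03303.
- [KM1] M. Karpinski, R. Markó. Complexity of nondeterministic graph parameter testing. arXiv:1408.3590.
- [KM2] M. Karpinski, R. Markó. Explicit bounds for nondeterministically testable hypergraph parameters. arXiv:1509.03046.
- [KW] J. Klusowski, Y. Wu. Estimating the number of connected components in a graph via subgraph sampling. arXiv:1801.04339.
- [LV] L. Lovász, K. Vesztergombi. Nondeterministic graph property testing. arXiv:1202.5337.
- [R1] Optimal sample complexity for Max-Cut. arXiv:2611.03205.
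- [R2] The optimizer's windfall: bounding hindsight gain under random restrictions. arXiv:2611.03468.
- [RT] P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
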